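# Optimal prediction in nearly linear time by tangent approximation in logit models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tangent approximations make Bayesian logistic regression cheap, and have near-optimal risk when the model is correctly specified. The exact posterior has a stronger property. On every sequence of $n$ observations in dimension $p$, its cumulative predictive log loss is within $O\{p\log(nB)\}$ of that of the best coefficient vector of norm at most $B$. Known implementations of this guarantee are slow in $n$, and known fast algorithms lose a factor of $B$. We show that the guarantee can be attained in time nearly linear in $n$. Our method replaces almost every term of a fractional log-likelihood by a tangent hyperplane and recomputes the resulting posterior only rarely. For every $\epsilon\in(0,1]$ and every data sequence, its expected regret is $O\{\epsilon^{-1}p\log(nB)\}$ and its total running time is $\tilde O(n^{1+\epsilon}p)+n^{\epsilon}\,\mathrm{poly}\{p,\log(nB)\}$. The result extends to multinomial logit regression. We also show that the usual quadratic tangent transform can have regret linear in $B$.

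## 1 Introduction

Approximate Bayesian inference trades exactness for speed, and its theory asks how much is lost in the exchange. Logistic regression is the standard test case. The tangent transform of Jaakkola and Jordan (2000) replaces each likelihood factor by a Gaussian-shaped minorant, and coincides with mean-field inference under Pólya–Gamma augmentation (Durante and Rigon, 2019). Ghosh, Bhattacharya and Pati (2022) proved risk bounds of order $p\log n/n$ for its ordinary and fractional versions, and showed that its fixed points are locally stable. Roy et al. (2025) extended the risk bounds to other likelihoods and proved convergence from any starting point. Caprio, Corenflos and Power (2026) gave conditions for exponential convergence. These risk bounds assume that the data come from the model.

A second line of research shows that the exact posterior needs no such assumption. Suppose that the observations arrive one at a time and that each response is predicted from the earlier data. The excess log loss over the best coefficient vector of norm at most $B$ is called the regret. Kakade and Ng (2005) showed that the posterior predictive has regret $O\{p\log(nB)\}$ on every sequence. This order cannot be improved in general (Foster et al., 2018; Shamir, 2020). Methods that commit to a coefficient vector before seeing the covariate cannot attain it (Hazan, Koren and Levy, 2014).

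The difficulty is computational. Foster et al. (2018) gave a polynomial time implementation of very high degree and asked for a faster method. Di Gennaro, Chakraborty and Zhivotovskiy (2026) reduced the total cost to $\tilde O(B^3n^5)$. Any implementation that samples the full posterior at each step is at least quadratic in $n$. Quadratic surrogates give methods with cost about $p^2$ per observation, but their regret is $O\{Bp\log(nB)\}$ (Jézéquel, Gaillard and Rudi, 2020; Agarwal, Kale and Zimmert, 2022), which is exponentially worse in its dependence on $B$.

Our goal is an approximate posterior that has the regret of the exact one and, for large $n$, costs little more than reading the data. For logistic regression we obtain
$$
\text{expected regret}\ \ O\{\epsilon^{-1}p\log(nB)\},\qquad
\text{total time}\ \ \tilde O(n^{1+\epsilon}p)+n^{\epsilon}\,\mathrm{poly}\{p,\log(nB)\},
$$
for every $\epsilon\in(0,1]$ and every data sequence. Taking $\epsilon$ of order $1/\log n$ gives time $\tilde O(np)+\mathrm{poly}\{p,\log(nB)\}$, at the price of one more logarithm in the regret. To our knowledge, no earlier algorithm combines regret of order $p\log(nB)$, even up to logarithmic factors, with time nearly linear in $n$.

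We keep two ingredients of Ghosh et al. (2022), tangent bounds and fractional likelihoods. Our tangents are hyperplanes, which bound the likelihood from above. Curvature is restored by retaining a small random set of observations, so that the approximate posterior is a log-concave density with few terms. We sample from it occasionally and predict from the stored draws in between. The main step is to show that every recomputation is accompanied by a definite amount of negative regret. Many recomputations therefore pay for halving the power of the likelihood, and this can happen only logarithmically often.

Several components have precedents. A tangent plus a subsampled remainder is a control variate in subsampling MCMC (Bardenet, Doucet and Holmes, 2017). Retaining observations according to their influence is used by Calandriello, Lazaric and Valko (2017). Reusing particles until they become stale goes back to Chopin (2002), and cutting a log-concave distribution near its estimated mean to Bertsimas and Vempala (2004). Our two corrections to the plug-in prediction resemble the improper step of Jézéquel et al. (2020) and the $\alpha$-NML weights of Bondaschi and Gastpar (2022). Restarts paid for by negative regret appear in portfolio selection (Luo, Wei and Zheng, 2018; Zimmert, Agarwal and Kale, 2022).

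## 2 Tangent approximation with retained observations

Fix integers $n,K\ge2$ and a radius $B\ge1$, all known to the algorithm. Let $\Theta=\{\beta\in\mathbb R^p:|\beta|\le B\}$, where $|\cdot|$ is the Euclidean norm. In round $t$ we see vectors $x_{t1},\dots,x_{tK}\in\mathbb R^p$ of norm at most one. We announce a distribution $\hat p_t$ on $\{1,\dots,K\}$ and then see the response $y_t$. The logit model and its loss are
$$
f_t(y\mid\beta)=\frac{\exp(x_{ty}^{\mathrm T}\beta)}{\sum_{j=1}^K\exp(x_{tj}^{\mathrm T}\beta)},\qquad
\ell_t(\beta)=-\log f_t(y_t\mid\beta).
$$
Logistic regression is the case $K=2$, $x_{t1}=x_t$, $x_{t2}=0$. Each $\ell_t$ is convex, nonnegative and $2$-Lipschitz. The regret is
$$
R_n(\beta)=\sum_{t=1}^n\{-\log\hat p_t(y_t)-\ell_t(\beta)\}.
$$

### 2.1 A limitation of quadratic tangents

Consider logistic regression with responses coded as $0$ and $1$, design matrix $\mathbf X$ and prior $\mathrm N(0,B^2I)$. With this prior the exact posterior has regret $O\{p\log(nB)\}$. The quadratic tangent transform returns $\mathrm N(\mu,\Sigma)$, where
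$$
\Sigma^{-1}=B^{-2}I+\sum_i\frac{\tanh(\chi_i/2)}{2\chi_i}x_ix_i^{\mathrm T},\qquad
\mu=\Sigma\mathbf X^{\mathrm T}(y-\tfrac12\mathbf 1),\qquad
\chi_i^2=x_i^{\mathrm T}(\Sigma+\mu\mu^{\mathrm T})x_i .\tag{2.1}
$$

**Proposition 2.1.** *Suppose that predictions are made by integrating the likelihood against a solution of (2.1) for the past data. There is a sequence with $p=2$ and $n=3$ for which $\max_{\beta\in\Theta}R_n(\beta)\ge B/30-3$.*

The proof is in Appendix B. The failure comes from a variational variance of order $B$ where the posterior variance is of order $B^2$.

### 2.2 Linear tangents and their remainders

For a tangent point $\xi\in\mathbb R^p$, put
$$
P_t(y)=f_t(y\mid\xi),\qquad g_{ty}=\sum_jP_t(j)x_{tj}-x_{ty},\qquad
D_t(\beta)=\log\sum_jP_t(j)e^{-g_{tj}^{\mathrm T}(\beta-\xi)}.
$$
Direct substitution gives
$$
-\log f_t(y\mid\beta)=-\log P_t(y)+g_{ty}^{\mathrm T}(\beta-\xi)+D_t(\beta),\qquad \sum_yP_t(y)g_{ty}=0.\tag{2.2}
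$$
The first two terms form the tangent at $\xi$. Averaging (2.2) over $y\sim P_t$ shows that the remainder $D_t(\beta)$ is the Kullback–Leibler divergence of $P_t$ from $f_t(\cdot\mid\beta)$. It is convex, nonnegative and $2$-Lipschitz. Any number of tangents can be stored as one affine function, so only the remainders need to be thinned.

### 2.3 The algorithm

Let $\theta=10^{-7}$, define $s>0$ by $e^{8s}=1+(1-e^{-\theta/40})^2/5$, and put $C_1=e^{3s}/(e^s-1)$. Let $C_0$ be a sufficiently large absolute constant. Given $\epsilon\in(0,1]$, set
$$
\tau_0=C_0/\epsilon,\qquad \Delta=p\log(nB),\qquad k=\lceil C_0\log^5(nK)\rceil,
$$
$$
N=\lceil kC_1(4nK)^{1/\tau_0}\rceil,\qquad \gamma=k/N,\qquad m=\lceil96\Delta/\gamma\rceil .
$$
These choices satisfy
$$
\gamma\le s\le\theta^2,\qquad 4s\le\theta/40,\qquad (C_1\gamma)^\tau\le1/(4nK)\quad(\tau\ge\tau_0).\tag{2.3}
$$

The rounds are grouped into *epochs*, and $m$ consecutive epochs form a *phase*. Phase $j=0,1,\dots$ uses $\tau=2^j\tau_0$. If $\tau\ge n\log K$, the algorithm predicts uniformly for all remaining rounds. Otherwise it discards the past and starts the phase with the surrogate loss $U=0$.

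Each epoch begins with a *refresh*. Let
$$
\pi(\beta)\propto\exp\{-U(\beta)/(2\tau)\}\,\mathbb 1_\Theta(\beta)
$$
be the current fractional surrogate posterior. It is held fixed throughout the epoch. Let $\xi$ be the average of $N'=\lceil C_0p\gamma^{-2}\log^3(npK)\rceil$ independent draws from $\pi$, and take $N$ further independent draws $b_1,\dots,b_N$. Each draw may have total variation error $(nK)^{-3}/\{2(N+N')\}$.

Write $\pi_N$ and $\mathbb E_N$ for the empirical distribution of the $b_i$ and its expectation, and define
$$
\langle g,g'\rangle=\mathbb E_N\{g^{\mathrm T}(\beta-\xi)\;g'^{\mathrm T}(\beta-\xi)\},\qquad \|g\|=\langle g,g\rangle^{1/2}.
$$
Set $G=0$. Each round $t$ of the epoch then has three steps.

1. **Evaluate.** Let $Q$ be the $k$th largest of $D_t(b_1),\dots,D_t(b_N)$, and let $M=\min(Q,\tau)$. Call a label $y$ *light* if $\|g_{ty}\|\le\theta\tau$ and *heavy* otherwise.

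2. **Predict.** For a light label put
$$a_y=\frac{50}{\tau}\left(\|G+g_{ty}\|^2-\|G\|^2\right),\qquad h_y=0.$$
For a heavy label put
$$a_y=0,\qquad h_y=\{e^{2s}(r_y+\gamma)\}^\tau,\qquad r_y=\mathbb E_N\left[f_t(y\mid\beta)^{1/\tau}\,\mathbb 1\{D_t\le Q\}\right].$$
If $\sum_yh_y>1/2$, reset every $h_y$ to zero. With $h=\sum_yh_y$ and $W=\sum_yP_t(y)e^{a_y}$, announce
$$\hat p_t(y)=\Big(1-\frac1n\Big)\tilde p_t(y)+\frac1{nK},\qquad \tilde p_t(y)=h_y+(1-h)\frac{P_t(y)e^{a_y}}{W}.$$

3. **Update.** If $y_t$ is heavy, add $\ell_t$ to $U$ and end the epoch. If $y_t$ is light, add the tangent of $\ell_t$ at $\xi$ to $U$, add $g_{ty_t}$ to $G$, and draw
$$Z_t\sim\mathrm{Bernoulli}(q_t),\qquad q_t=(M/\tau)\,\mathbb 1\{M\ge1/n\}.$$
If $Z_t=1$, also add $D_t/q_t$ to $U$. End the epoch if $Z_t=1$ or $\|G\|>\theta\tau$.

The factors $e^{a_y}$ follow the movement of the posterior within an epoch. The masses $h_y$ insure against responses that would move it abruptly. The function $U$ is always convex, and each epoch adds at most one term to it that is not affine.

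## 3 Statistical optimality of the predictive distribution

Our main result makes no assumption on how the covariates or the responses arise.

**Theorem 3.1.** *For every $\epsilon\in(0,1]$, every fixed data sequence and every $\beta^*\in\Theta$,*
$$
\mathbb E\,R_n(\beta^*)\le\frac{4C_0}{\epsilon}\,p\log(nB),
$$
*where the expectation is over the random draws of the algorithm.*

We outline the argument here and give the complete proof in Appendix A. Let $\pi_0$ be the uniform distribution on $\Theta$, and consider
$$
\Phi(U)=-2\tau\log\mathbb E_{\pi_0}e^{-U/(2\tau)}.\tag{3.1}
$$
In expectation, the value of $\Phi$ at the end of a phase exceeds the loss of $\beta^*$ in that phase by at most about $2\tau\Delta$. The two corrections in Step 2 have a cost in every round, and we show that retaining $D_t$ with probability $q_t$ repays twice that cost on average.

An epoch can end in three ways. In each of them the loss of the algorithm falls short of the increase in $\Phi$ by at least $\gamma\tau/16$, up to terms with negligible expectation. A complete phase therefore has regret at most $-4\tau\Delta$. This pays for the next phase, in which $\tau$ is twice as large.

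The usual online-to-batch argument converts the theorem into risk bounds. The state of the algorithm before round $t$ defines a predictive distribution $\hat p_t(\cdot\mid x)$ for any covariates $x=(x_1,\dots,x_K)$.

**Corollary 3.2.** *Let $\varepsilon_n=4C_0\,p\log(nB)/(\epsilon n)$.*

*(a) Suppose that the observations are independent copies of $(x,y)$ with an arbitrary distribution, and let $I$ be independent and uniform on $\{1,\dots,n\}$. Then, for a new observation,*
$$\mathbb E\{-\log\hat p_I(y\mid x)\}\le\min_{\beta\in\Theta}\mathbb E\{-\log f(y\mid x,\beta)\}+\varepsilon_n.$$

*(b) Suppose that the covariates are fixed and that $y_t\sim f_t(\cdot\mid\beta^*)$ independently, with $\beta^*\in\Theta$. Then*
$$\frac1n\sum_{t=1}^n\mathbb E\,\mathrm{KL}\{f_t(\cdot\mid\beta^*)\,\|\,\hat p_t\}\le\varepsilon_n.$$

*Proof.* Apply Theorem 3.1 conditionally on the data, taking $\beta^*$ to be the population minimizer in (a). Then take expectations, using the independence of observation $t$ and the state before round $t$. ∎

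**Remark 3.1.** The bounds of Ghosh et al. (2022) concern the in-sample risk of the variational posterior and hold with high probability, so they are not formally comparable with Corollary 3.2. The rate is the same. Here the model may be wrong, the design may be singular, the data may be separable, and $B$ enters only through its logarithm.

## 4 Stability and computational cost

We count arithmetic operations, exponentials, logarithms and elementary random draws at unit cost. We use the following standard consequence of the sampling and rounding algorithms of Lovász and Vempala (2006, 2007).

**Lemma 4.1.** *Let $V$ be a convex $L$-Lipschitz function on $\Theta$, given by an evaluation oracle. A point of $\Theta$ whose law is within total variation distance $\delta$ of the density proportional to $e^{-V}\mathbb 1_\Theta$ can be generated with $\mathrm{poly}\{p,\log(2+LB),\log(1/\delta)\}$ oracle calls and operations.*

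The next theorem shows that the approximate posterior stays small and is seldom recomputed, whatever the data do.

**Theorem 4.2.** *On every data sequence and in every run, the following hold.*

*(a) The surrogate $U$ is an affine function plus at most $m=O\{(nK)^{\epsilon/4}p\log(nB)\}$ other terms.*

*(b) There are $O\{m\log(nK)\}$ refreshes.*

*(c) The total running time is*
$$O\{(nK)^{1+\epsilon}p\log^5(nK)\}+(nK)^\epsilon\,\mathrm{poly}\{p,K,\log(nB)\},$$
*and the memory used is at most $(nK)^\epsilon\,\mathrm{poly}\{p,K,\log(nB)\}$.*

*The implied constants and the polynomial do not depend on $\epsilon$.*

*Proof.* Since $C_0\ge4$, we have $\gamma^{-1}=O\{(nK)^{\epsilon/4}\}$. A phase has at most $m$ epochs, which gives (a). Only phases with $2^j\tau_0<n\log K$ contain refreshes, which gives (b).

In each round we compute the $NK$ numbers $x_{ty}^{\mathrm T}(b_i-\xi)$, at cost $O(NKp)$. We also maintain the $N$ numbers $G^{\mathrm T}(b_i-\xi)$. Every quantity in Steps 1 and 2 follows from these and $P_t$ in $O(NK)$ operations, and Step 3 costs $O(Kp+N)$. This accounts for the first term in (c).

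A retained remainder has weight $1/q_t\le n\tau$, so $U/(2\tau)$ is $O(n^2)$-Lipschitz. One evaluation of $U$ costs $O(mKp)$. By Lemma 4.1, all refreshes together cost
$$m\log(nK)\cdot(N+N')\cdot mKp\cdot\mathrm{poly}\{p,\log(nKB)\}=\gamma^{-4}\,\mathrm{poly}\{p,K,\log(nB)\}.$$
This is the second term in (c). Only $U$, the current draws and the workspace of the sampler are stored. ∎

**Remark 4.1.** For logistic regression with fixed $\epsilon<1$, the first term of the running time dominates once $n$ exceeds a fixed polynomial in $p$ and $\log B$. The average cost per observation is then $\tilde O(n^\epsilon p)$. With $\epsilon=1/\log(2n)$ it is $\tilde O(p)$, and the regret is $O\{p\log n\log(nB)\}$.

**Remark 4.2.** The result has three limitations. The constants and the degree of the additive polynomial are far too large for the algorithm to be run as written, and we claim no gain in time when $p$ is comparable to $n$. The regret bound holds in expectation, for data that do not depend on the algorithm's random draws. Finally, we do not know whether the factor $n^\epsilon$ in the time and the factor $1/\epsilon$ in the regret can be removed simultaneously.

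## 5 Extension to multinomial logit

Let $x_t\in\mathbb R^d$ with $|x_t|\le1$, and let $\beta=(\beta_1,\dots,\beta_K)\in\mathbb R^{Kd}$. The multinomial logit model has $f_t(y\mid\beta)\propto\exp(x_t^{\mathrm T}\beta_y)$. The quadratic tangent transform needs a further bound on the normalizing sum in this model. Identity (2.2) applies to it exactly.

**Theorem 5.1.** *For every $\epsilon\in(0,1]$ and every fixed data sequence, the algorithm has expected regret $O\{\epsilon^{-1}Kd\log(nB)\}$ against every $\beta$ with $|\beta|\le B$. Its running time is*
$$O\{(nK)^{1+\epsilon}d\log^5(nK)\}+(nK)^\epsilon\,\mathrm{poly}\{K,d,\log(nB)\}.$$

*Proof.* Apply Theorems 3.1 and 4.2 with $p=Kd$ and $x_{ty}=e_y\otimes x_t$. Each $x_{ty}$ has at most $d$ nonzero coordinates, so a round costs $O(NKd)$ outside the refreshes. ∎

For fixed $\epsilon$ this is the order of regret that Foster et al. (2018) obtained with the exact posterior.

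## Appendix A. Proof of the statistical optimality result in Section 3

Within an epoch, write $\mu$ for the mean of $\pi$ and $\mathrm{sd}(g)$ for the standard deviation of $g^{\mathrm T}\beta$ under $\pi$. Define
$$
\Psi(V)=-\tau\log\mathbb E_\pi e^{-V/\tau}.
$$
Suppose that the epoch starts at round $t_0$. For every $t_0\le t\le n$, define $P_t$, $g_{ty}$, $D_t$ and $Q$ using this epoch's $\xi$ and draws, and let $G_t=\sum_{u=t_0}^tg_{uy_u}$. Call the refresh *good* if the following hold for all such $t$ and all labels $y$.

- **(G1)** $|g^{\mathrm T}(\xi-\mu)|\le\gamma\,\mathrm{sd}(g)$ for all $g\in\mathbb R^p$, and $\mathrm{sd}(G_t)\le\sqrt2\,\|G_t\|$.
- **(G2)** $\pi_N\{\pm g_{ty}^{\mathrm T}(\beta-\xi)\ge\|g_{ty}\|/20\}\ge1/5$ for both signs.
- **(G3)** $\mathbb E_\pi f_t(y\mid\beta)^{1/\tau}\le\max\{e^s\,\mathbb E_Nf_t(y\mid\beta)^{1/\tau},\ \gamma\}$.
- **(G4)** $\pi(D_t\ge u)\ge\frac12\pi_N(D_t\ge u)$ for $0<u\le Q$.

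Because the data are fixed, goodness is determined at the time of the refresh. The proof uses two lemmas, which are proved in §A.2.

**Lemma A.1.** *Conditionally on the past, a refresh is good with probability at least $1-(nK)^{-3}$.*

**Lemma A.2.** *Consider a round $t$ of an epoch with a good refresh. Let $J=\mathbb E_N\min(D_t,M)$. Put $\Gamma_t=J/(4q_t)$ if $q_t>0$, and $\Gamma_t=0$ otherwise.*

*(a) If $y$ is heavy, then $-\log\tilde p_t(y)\le\Psi\{-\log f_t(y\mid\cdot)\}-s\tau$.*

*(b) If $y$ is light, then $-\log\tilde p_t(y)\le-\log P_t(y)-a_y+q_t\Gamma_t/2+1/n$.*

*(c) If $q_t>0$, then $\Psi(D_t/q_t)\ge\Gamma_t\ge\gamma\tau/4$.*

We also use the following facts about a log-concave random variable $\zeta$ with mean zero and variance one. Its density is at most one, $\mathbb P(\zeta\ge0)\ge1/e$, and $\mathbb P(|\zeta|>u)\le e^{1-u}$ (Lovász and Vempala, 2007, Section 5). Hence
$$
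\mathbb P(\pm\zeta\ge1/10)\ge1/4,\qquad \mathbb Ee^{\lambda\zeta}\le e^{22\lambda^2}\quad(|\lambda|\le1/2).\tag{A.1}
$$
The second inequality follows from $e^z\le1+z+z^2e^{|z|}/2$ and the bound $\mathbb E\,\zeta^2e^{|\zeta|/2}\le16e$, obtained by integrating the tail. Since $\pi$ is log-concave, (A.1) applies to $g^{\mathrm T}(\beta-\mu)/\mathrm{sd}(g)$ for every $g\ne0$.

### A.1 Proof of Theorem 3.1

*One epoch.* Consider an epoch with a good refresh, possibly cut short by the end of the data. Let $\mathcal L$ be the set of its rounds with a light response. Let $G$ denote the final value of the accumulated gradient, so that $\|G\|\le2\theta\tau$.

The epoch adds $\Lambda+V$ to $U$, where
$$
\Lambda(\beta)=\sum_{t\in\mathcal L}\ell_t(\xi)+G^{\mathrm T}(\beta-\xi).
$$
Here $V=\ell_t$ if the last response is heavy, $V=D_t/q_t$ if a remainder is retained, and $V=0$ otherwise. By the Cauchy–Schwarz inequality, the increase of (3.1) over the epoch satisfies
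$$
\Phi(U+\Lambda+V)-\Phi(U)=-2\tau\log\mathbb E_\pi e^{-(\Lambda+V)/(2\tau)}\ge\Psi(\Lambda)+\Psi(V).\tag{A.2}
$$
By (G1), $\mathrm{sd}(G)\le\sqrt2\|G\|\le3\theta\tau$. Using (G1) again and (A.1),
$$
\Psi(\Lambda)\ge\sum_{t\in\mathcal L}\ell_t(\xi)-\gamma\,\mathrm{sd}(G)-\frac{22\,\mathrm{sd}(G)^2}{\tau}
\ge\sum_{t\in\mathcal L}\ell_t(\xi)-\frac{\gamma\tau}{16}-\frac{44\|G\|^2}{\tau}.\tag{A.3}
$$

The corrections $a_{y_t}$ telescope, with $\sum_{t\in\mathcal L}a_{y_t}=50\|G\|^2/\tau$. We sum Lemma A.2(a) and (b) over the epoch, and combine the result with (A.2), (A.3) and Lemma A.2(c). This shows that the loss $\sum_t-\log\tilde p_t(y_t)$ of the epoch, minus the increase of $\Phi$, is at most
$$
\sum_{t\in\mathcal L}\Big\{\frac{(q_t-Z_t)\Gamma_t}{2}+\frac1n\Big\}+\frac{\gamma\tau}{16}
-\Big[\frac{6\|G\|^2}{\tau}+\sum_{t\in\mathcal L}\frac{Z_t\Gamma_t}{2}+s\tau\,\mathbb 1\{\text{last response heavy}\}\Big].\tag{A.4}
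$$
The square bracket is nonnegative. If the epoch ends by one of the rules in Step 3, the bracket is at least $\min(6\theta^2,\gamma/8,s)\,\tau=\gamma\tau/8$, by (2.3). Apart from the first sum, a completed epoch thus contributes at most $-\gamma\tau/16$, and an unfinished epoch at most $\gamma\tau/16$.

*One phase.* Let $\rho$ be uniform on $(1-\lambda)\beta^*+\lambda\Theta\subset\Theta$, with $\lambda=1/(nB)$. Then $\mathrm{KL}(\rho\|\pi_0)=\Delta$. Every point in the support of $\rho$ is within $2/n$ of $\beta^*$, so
$$
\sum_{t=1}^n\mathbb E_\rho\ell_t\le\sum_{t=1}^n\ell_t(\beta^*)+4.\tag{A.5}
$$
At the start of a phase $\Phi(U)=0$. At any later time, Jensen's inequality gives $\Phi(U)\le\mathbb E_\rho U+2\tau\Delta$.

Let $\hat\ell_t$ be the function added to $U$ in round $t$. Put $e_t=(q_t-Z_t)\Gamma_t/2$ in rounds with a light response, and $e_t=0$ otherwise. In the rounds of the final uniform phase, if it is reached, put $\hat\ell_t=0$ and $e_t=0$ and let $\tilde p_t$ be uniform. For a phase whose refreshes are all good, summing (A.4) gives
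$$
\sum_{t\in\text{phase}}\Big\{-\log\tilde p_t(y_t)-\mathbb E_\rho\hat\ell_t-e_t-\frac1n\Big\}\le
\begin{cases}-4\tau\Delta&\text{if the phase is complete},\\ \ \ \,3\tau\Delta&\text{otherwise}.\end{cases}\tag{A.6}
$$
The first case uses $m\gamma/16\ge6\Delta$, and the second uses $\gamma/16\le\Delta$. The second bound also covers the uniform phase, whose loss is at most $n\log K\le\tau\le3\tau\Delta$.

*All phases.* Let $T$ be the last round before the first refresh that is not good, with $T=n$ if there is none. Suppose that exactly $j$ phases have been completed by then. The right sides of (A.6) sum to at most
$$
-4(2^j-1)\tau_0\Delta+3\cdot2^j\tau_0\Delta\le3\tau_0\Delta .
$$
Therefore
$$
\sum_{t\le T}-\log\tilde p_t(y_t)\le\sum_{t\le T}(\mathbb E_\rho\hat\ell_t+e_t)+3\tau_0\Delta+1.\tag{A.7}
$$

Let $\mathcal F_t$ contain all random draws made before the update in round $t$. The event $\{t\le T\}$, the numbers $q_t$ and $\Gamma_t$, and whether $y_t$ is light are all $\mathcal F_t$-measurable. Hence $\mathbb E(e_t\mid\mathcal F_t)=0$. By (2.2) and $D_t\ge0$, we also have $\mathbb E\{\hat\ell_t(\beta)\mid\mathcal F_t\}\le\ell_t(\beta)$ for every $\beta$. Since $\ell_t\ge0$, taking expectations in (A.7) and using (A.5) gives
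$$
\mathbb E\sum_{t\le T}-\log\tilde p_t(y_t)\le\sum_{t=1}^n\ell_t(\beta^*)+3\tau_0\Delta+5 .
$$

Finally, $-\log\hat p_t(y)\le\min\{-\log\tilde p_t(y)+2/n,\ \log(nK)\}$. Lemma A.1 gives $\mathbb P(T<n)\le n(nK)^{-3}$, so the rounds after $T$ contribute at most $n^2(nK)^{-3}\log(nK)\le1$ in expectation. It follows that $\mathbb E R_n(\beta^*)\le3\tau_0\Delta+8\le4\tau_0\Delta$. ∎

### A.2 Auxiliary results

**Proof of Lemma A.1.** Put $\delta=(nK)^{-3}$. Replacing the approximate draws by exact ones changes any probability by at most $\delta/2$, so we assume that the draws are exact.

For $\zeta$ as in (A.1) and $r\ge2$, the $L^r$ norms of $\zeta$ and $\zeta^2-1$ are $O(r)$ and $O(r^2)$. Let $\zeta_1,\dots,\zeta_L$ be independent copies. The Marcinkiewicz–Zygmund inequality, whose constant is $O(\sqrt r)$, and Markov's inequality show that with probability at least $1-2e^{-r}$,
$$
\Big|\frac1L\sum_i\zeta_i\Big|\le\frac{Cr^{3/2}}{\sqrt L},\qquad
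\Big|\frac1L\sum_i\zeta_i^2-1\Big|\le\frac{Cr^{5/2}}{\sqrt L}.\tag{A.8}
$$
Apply the first bound to each coordinate of $\mathrm{Cov}_\pi(\beta)^{-1/2}(\beta-\mu)$, with $L=N'$ and $r=10\log(npK)$. For large $C_0$, the first part of (G1) then fails with probability at most $\delta/8$.

Condition on a value of $\xi$ for which it holds. The vectors $g_{ty}$ and $G_t$ and the functions $D_t$ are now fixed, and the $b_i$ are independent of them. Apply the second bound in (A.8) with $L=N\ge k$ and $r=10\log(nK)$. Except with probability $\delta/8$, all of the at most $n(K+1)$ vectors $g=g_{ty}$ and $g=G_t$ satisfy
$$
\mathrm{sd}(g)/\sqrt2\le\|g\|\le\sqrt2\,\mathrm{sd}(g).
$$
This completes (G1).

By (A.1), each set $\{\pm g_{ty}^{\mathrm T}(\beta-\mu)\ge\mathrm{sd}(g_{ty})/10\}$ has $\pi$-probability at least $1/4$. By Hoeffding's inequality its empirical probability is at least $1/5$, except with probability $e^{-N/200}$. On this set
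$$
\pm g_{ty}^{\mathrm T}(\beta-\xi)\ge(1/10-\gamma)\,\mathrm{sd}(g_{ty})\ge\|g_{ty}\|/20,
$$
which gives (G2).

Condition (G3) is trivial if its left side is at most $\gamma$. Otherwise the Chernoff bound for variables in $[0,1]$ shows that it fails with probability at most $\exp\{-(1-e^{-s})^2k/2\}$.

For (G4), fix $i\ge k$ and take the union of those sets $\{D_t\ge u\}$ whose $\pi$-probability is less than $i/(2N)$. The sets are nested, so their union has probability at most $i/(2N)$. It contains $i$ or more draws with probability at most $e^{-i/6}$. For $u\le Q$ the set $\{D_t\ge u\}$ contains at least $k$ draws. Summing over $i\ge k$ shows that (G4) fails with probability at most $7e^{-k/6}$.

For large $C_0$, a union bound over $t$ and $y$ makes the total failure probability of the last three estimates at most $\delta/4$. ∎

**Proof of Lemma A.2.** We drop the index $t$. Put $u_y=\|g_y\|/20$ and $\psi(u)=e^u-1-u$, and let $\mathcal H$ be the set of heavy labels. Since $\tau\ge C_0$ is large, every heavy label has $u_y>\theta\tau/20\ge3$, and hence $\psi(u_y)\ge\max(10,u_y)$.

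*Step 1: a lower bound on $J$.* Let $S=\sum_yP(y)\psi(u_y)$. By (2.2), and because $\psi$ is nonnegative everywhere and increasing on $[0,\infty)$,
$$
e^{D(\beta)}-1=\sum_yP(y)\,\psi\{-g_y^{\mathrm T}(\beta-\xi)\}\ge\sum_yP(y)\,\psi(u_y)\,\mathbb 1\{-g_y^{\mathrm T}(\beta-\xi)\ge u_y\}.
$$
The right side lies in $[0,S]$ and has empirical mean at least $S/5$ by (G2). It is therefore at least $S/10$ with empirical probability at least $1/10\ge\gamma$. Thus $Q\ge\log(1+S/10)$, and
$$
J\ge\tfrac1{10}\min\{\log(1+S/10),\ \tau\}.\tag{A.9}
$$
Since $S\ge10P(\mathcal H)$, this also gives $P(\mathcal H)\le20J$.

*Step 2: the normalizer $W$.* For every label put $\lambda_y=100\langle G,g_y\rangle/\tau$. Then $\sum_yP(y)\lambda_y=0$ by (2.2). At the start of a round $\|G\|\le\theta\tau$, so $|\lambda_y|\le2000\,\theta u_y$.

For a light label, $a_y=\lambda_y+\kappa_y$ with $\kappa_y=2\cdot10^4u_y^2/\tau\le1000\,\theta u_y$. Hence $160|a_y|\le u_y/20$ for every label. Since $\psi(-u)\le\psi(u)$ for $u\ge0$ and $\psi$ is convex with $\psi(0)=0$, it follows that $\psi(160a_y)\le\psi(u_y)/20$.

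Next, $160\kappa_y\le u_y^2/40\le\psi(u_y)/20$ for light labels, because $\tau$ is large. For heavy labels, $160|\lambda_y|\le u_y/20\le\psi(u_y)/20$. Therefore
$$
160\sum_yP(y)a_y=160\sum_{y\notin\mathcal H}P(y)\kappa_y-160\sum_{y\in\mathcal H}P(y)\lambda_y\le\frac S{20}.
$$
By Jensen's inequality,
$$
W^{160}\le\sum_yP(y)e^{160a_y}=1+\sum_yP(y)\{160a_y+\psi(160a_y)\}\le1+\frac S{10}.
$$
We also have $160\log W\le160\max_ya_y\le\theta\tau/400\le\tau$. Together with (A.9), these bounds give
$$
\log W\le J/16.\tag{A.10}
$$

*Step 3: the mass $h$ before any reset.* Fix $y\in\mathcal H$. Let $X=f(y\mid\beta)^{1/\tau}\mathbb 1\{D\le Q\}$, so that $r_y=\mathbb E_NX$, and let $v=P(y)^{1/\tau}$. By (2.2), $D\ge0$ and (G2), we have $X\le e^{-\theta/20}v$ with empirical probability at least $1/5$.

If $r_y\le e^{-\theta/40}v$, then $r_y\le e^{-4s}v$ by (2.3). Otherwise $X\le e^{-\theta/40}r_y$ with empirical probability at least $1/5$. Bounding the variance of $X$ from below then gives
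$$
\mathbb E_NX^2\ge r_y^2\{1+(1-e^{-\theta/40})^2/5\}=e^{8s}r_y^2,
$$
so that $r_y\le e^{-4s}(\mathbb E_NX^\tau)^{1/\tau}$. In both cases,
$$
r_y^\tau\le e^{-4s\tau}\left(P(y)+\mathbb E_N[f(y\mid\beta)\mathbb 1\{D\le Q\}]\right).
$$
Considering whether or not $\gamma\le(e^s-1)r_y$ shows that $e^{2s}(r_y+\gamma)\le\max(e^{3s}r_y,\,C_1\gamma)$. Summing over $\mathcal H$ and using (2.3),
$$
h\le e^{-s\tau}\left(P(\mathcal H)+\mathbb E_N[f(\mathcal H\mid\beta)\mathbb 1\{D\le Q\}]\right)+\frac1{4n}.\tag{A.11}
$$
In particular $h\le2e^{-s\tau}+1/8\le1/2$, and no reset occurs.

The squared Hellinger distance is at most the Kullback–Leibler divergence, so $\{f(\mathcal H\mid\beta)^{1/2}-P(\mathcal H)^{1/2}\}^2\le D(\beta)$. Hence $f(\mathcal H\mid\beta)\le2P(\mathcal H)+2\min(D,1)$. On $\{D\le Q\}$ we have $\min(D,1)\le\min(D,M)$. By (A.11) and Step 1, $h\le62e^{-s\tau}J+1/(4n)$. For large $C_0$ this gives
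$$
-\log(1-h)\le2h\le\frac J{16}+\frac1{2n}.\tag{A.12}
$$

*Step 4: the three claims.* Fewer than $k$ draws have $D>Q$, so $\mathbb E_Nf(y\mid\beta)^{1/\tau}\le r_y+\gamma$ for a heavy label. By (G3),
$$
\tilde p(y)\ge h_y\ge\{e^s\,\mathbb E_\pi f(y\mid\beta)^{1/\tau}\}^\tau,
$$
which is (a).

For a light label, (A.10) and (A.12) give
$$
-\log\tilde p(y)\le-\log P(y)-a_y+\frac J8+\frac1{2n}.
$$
If $q>0$, then $J/8=q\Gamma/2$. If $q=0$, then $J\le M<1/n$. This proves (b).

For (c), integrating (G4) over $0<u\le M$ gives $\mathbb E_\pi\min(D,M)\ge J/2$. Since $q=M/\tau$ and $1-e^{-z}\ge\min(z,1)/2$ for $z\ge0$,
$$
\Psi(D/q)\ge\tau\,\mathbb E_\pi(1-e^{-D/M})\ge\frac{\tau}{2M}\,\mathbb E_\pi\min(D,M)\ge\frac{\tau J}{4M}=\Gamma .
$$
At least $k$ draws have $D\ge M$, so $J\ge\gamma M$ and $\Gamma\ge\gamma\tau/4$. ∎

## Appendix B. Proof of Proposition 2.1

Let the first two observations have covariates $e_1,e_2$ and response $1$. In any solution of (2.1), $\Sigma$ is diagonal, $\Sigma_{jj}=2\mu_j$ and $\chi_j^2=\mu_j^2+2\mu_j\le(\mu_j+1)^2$. Therefore
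$$
\frac1{B^2}=\frac1{2\mu_j}-\frac{\tanh(\chi_j/2)}{2\chi_j}\ge\frac1{2\mu_j}-\frac1{2\chi_j}=\frac1{\chi_j(\chi_j+\mu_j)}\ge\frac1{2(\mu_j+1)^2},
$$
so that $\mu_j\ge B/\sqrt2-1$. By symmetry we may assume that $\mu_1\ge\mu_2$.

Let the third observation have covariate $x=(2,-1)^{\mathrm T}/\sqrt5$ and response $0$. Under $\mathrm N(\mu,\Sigma)$, the variable $z=x^{\mathrm T}\beta$ has mean at least $\mu_1/\sqrt5$ and variance at most $2\mu_1$. With $\lambda=1/(2\sqrt5)$, the predicted probability of the response is
$$
\mathbb E\,(1+e^z)^{-1}\le\mathbb Ee^{-\lambda z}\le\exp(-\lambda\mu_1/\sqrt5+\lambda^2\mu_1)=e^{-\mu_1/20}.
$$
The vector $B(1,4)^{\mathrm T}/\sqrt{17}\in\Theta$ classifies all three observations correctly, so its loss is at most $3\log2$. The regret is at least $(B/\sqrt2-1)/20-3\log2\ge B/30-3$. ∎
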